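\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ab}{\mathrm{ab}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Spin(7)-instantons via a Liouville equation]{Spin(7)-Instantons from Aloff--Wallach Spaces\\ via a Liouville Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

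\begin{document}

\begin{abstract}
Chi and Sol\'e-Farr\'e classified the invariant $\mathrm{Spin}(7)$-instantons with gauge group $\mathrm{SO}(3)$ on the complete ALC and AC $\mathrm{Spin}(7)$-orbifolds whose principal orbit is a generic Aloff--Wallach space. We give a short proof of their theorem. After subtracting an abelian solution, the instanton equations become the single equation $w''=Ke^{2w}$ on a half-line, and its solutions are classified by $w(0)$ and $w'(\infty)$. One argument covers the three fillings, both bundles and both kinds of end.
\end{abstract}

\maketitle

\section{Introduction}

Complete metrics with holonomy $\Spin(7)$ were first found by Bryant and Salamon \cite{BS89}. They have since become a testing ground for the higher-dimensional gauge theory of Donaldson--Thomas \cite{DT98} and Donaldson--Segal \cite{DS11}. If $\Phi$ is the Cayley form, the equation of interest is
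\begin{equation}\label{eq:instanton}
 *F_A=-\Phi\wedge F_A .
\end{equation}
A symmetry group of cohomogeneity one turns it into an ODE system. The difficulty is then to decide which solutions are global, usually without a formula for the metric.

Clarke \cite{Cla14} found explicit instantons on the Bryant--Salamon spaces. In dimension seven, Oliveira \cite{Oli14} showed that the invariant monopoles on two of these spaces are classified by their mass. Lotay and Oliveira \cite{LO18} studied invariant $G_2$-instantons on $\R^4\times S^3$, with asymptotically conical (AC) and asymptotically locally conical (ALC) metrics. On every ALC metric of the $\mathbb B_7$ family, Stein and Turner \cite{ST24} obtained a two-parameter family of instantons, with exponential decay in its interior and polynomial decay on its boundary.

In dimension eight, Chi and Sol\'e-Farr\'e \cite{CSF26} established a similar picture for the metrics of Reidegeld \cite{Rei11} and Chi \cite{Chi25}, whose principal orbits are Aloff--Wallach spaces. They treat the metric and the connection as one dynamical system. Their proof cuts the phase plane into four moving sectors, chosen separately for each of the three fillings and controlled by inequalities between the metric coefficients. It then uses a finite-time blow-up result, a connectedness argument, and separate analyses of the equilibria at the ALC and AC ends.

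This paper gives another proof of their existence and classification result \cite[Thm.~1]{CSF26}. We show that, in a suitable radial variable $\rho$, the non-abelian instanton equations are equivalent to the Liouville equation
\begin{equation}\label{eq:liouville}
 w''=K(\rho)\,e^{2w},\qquad \rho\in(0,\infty),
\end{equation}
where $K$ is smooth and positive on $[0,\infty)$ and $(\log K)'=O(1/\rho)$ at infinity. Solutions are convex and obey the a priori bound $w''\leq C/\rho^2$. It follows that they are classified by
\[
 \nu=w(0^+)\in(-\infty,\infty]\qquad\text{and}\qquad \mu=-w'(\infty)\in[0,\infty).
\]
The bundle is determined by whether $\nu$ is finite, and the behaviour at infinity by whether $\mu$ vanishes. We need no sectors, equilibria or linearisations, and no inequalities between the metric coefficients.

Several ingredients have precedents. Witten \cite{Wit77} reduced symmetric instantons on $\R^4$ to the Liouville equation; see also \cite{NO17}. A scalar second order equation underlies the classification in \cite{Oli14}, and Lotay and Oliveira \cite{LO18} use a radial variable analogous to $\rho$. The a priori bound is of Keller--Osserman type \cite{Kel57,Oss57}. Classifying solutions by their slope at infinity parallels the work of Cheng and Ni \cite{CN91} on the Gaussian curvature equation in the plane. The bundles and the instanton ODE are those of \cite{CSF26}, which builds on Ball--Oliveira \cite{BO19}. The integrating factor for the abelian equation, and an ordering lemma related to our Lemma~\ref{lem:comparison}, also appear in \cite{CSF26}. We rederive all that we use from that paper. Beyond textbook facts, we quote only the existence and asymptotics of the background metrics.

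\subsection{Main results}

Let $k>l>0$ be coprime, and put $m=-k-l$ and $(\widehat k,\widehat l,\widehat m)=(l-m,\,m-k,\,k-l)$. The Aloff--Wallach space is $N_{k,l}=\SU(3)/\U(1)_{k,l}$, where $\U(1)_{k,l}=\{\diag(z^k,z^l,z^m)\}$. For $i\in\{k,l,m\}$, it is the principal orbit of an $\R^4/\Z_{|i|}$-bundle $M^i_{k,l}$ over $\C P^2$. This orbifold carries complete $\Spin(7)$-metrics $\gamma^i_\theta$, which are ALC for $0<\theta<\theta^*$ and AC for $\theta=\theta^*$. We write $t$ for the distance to the singular orbit.

We consider the equivariant $\SO(3)$-bundles $Q_{\widehat i}$ and $P_{\widehat i}$ of \cite{CSF26}, recalled in Section~\ref{sec:bundles}. The second exists when $i$ divides $\widehat i$, and agrees with the first away from the singular orbit. There, $Q_{\widehat i}$ always carries a line of abelian instantons $A^{\ab}_\mu$, $\mu\in\R$. As in \cite{CSF26}, boundedness and limits of an invariant connection refer to its coefficients in a left-invariant coframe, in temporal gauge.

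\begin{introtheorem}\label{thm:main}
Equip $M^i_{k,l}$ with any of the metrics $\gamma^i_\theta$, and consider invariant $\Spin(7)$-instantons that are smooth across the singular orbit, up to gauge.
\begin{enumerate}[label=(\roman*)]
 \item The instantons on $Q_{\widehat i}$ are irreducible. They form a continuous family $A_{\infty,\mu}$, parametrised bijectively by $\mu\in[0,\infty)$.
 \item If $P_{\widehat i}$ exists, its irreducible instantons form a continuous family $A_{\nu,\mu}$, parametrised bijectively by $(\nu,\mu)\in\R\times[0,\infty)$. Its other instantons are the $A^{\ab}_\mu$.
\end{enumerate}
If the metric is ALC, all these instantons are bounded, and $A^{\ab}_\mu$ is the abelian solution with the same limit as $A_{\nu,\mu}$. For every $\nu\in(-\infty,\infty]$ and $\mu\geq0$,
\begin{equation}\label{eq:rate}
 |A_{\nu,\mu}-A^{\ab}_\mu|\sim C_{\nu,\mu}\,t^{-3}e^{-\mu\ell t}\qquad\text{as }t\to\infty,
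\end{equation}
where $C_{\nu,\mu}>0$, and $\ell>0$ depends only on the metric. The convergence is thus exponential at interior points of either family and polynomial at boundary points.

If the metric is AC, then
\begin{enumerate}[label=(\roman*)]\setcounter{enumi}{2}
 \item $A_{\infty,0}$ is the only bounded instanton on $Q_{\widehat i}$, and
 \item if $P_{\widehat i}$ exists, its bounded instantons are $A^{\ab}_0$ and the one-parameter family $A_{\nu,0}$, $\nu\in\R$.
\end{enumerate}
\end{introtheorem}

We construct $A_{\infty,\mu}$ by letting $\nu\to\infty$. As a by-product, we recover the bubbling result \cite[Thm.~2]{CSF26}.

\begin{introtheorem}\label{thm:bubbling}
Suppose that $P_{\widehat i}$ exists, and fix $\mu\geq0$. As $\nu\to\infty$, the connections $A_{\nu,\mu}$ converge to $A_{\infty,\mu}$, smoothly on compact sets away from the singular orbit. On each normal fibre $\HH/\Z_{|i|}$, their pullbacks under $u\mapsto\sqrt{2e^{-\nu}}\,u$ converge to the standard instanton $\im(\bar u\,du)/(1+|u|^2)$.
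\end{introtheorem}

The other results of \cite{CSF26}, such as those on the exceptional spaces and on the limits of the AC instantons, are not treated here.

\section{Basic Setup}

Conjugation by a cyclic permutation matrix permutes $(k,l,m)$ and the three fillings. We may therefore take $i=m$, provided that we allow $(k,l,m)$ to be any cyclic permutation of the original triple. We only use that $m\neq0$ and that $|\widehat k|,|\widehat l|,|\widehat m|$ are distinct and non-zero. Write $M$, $P$, $Q$ for $M^m_{k,l}$, $P_{\widehat m}$, $Q_{\widehat m}$, and set
\[
 \beta=-l/m,\qquad \kappa=-k/m,\qquad n=\kappa-\beta=-\widehat m/m,\qquad\text{so that }\beta+\kappa=1 .
\]
With $\I=\sqrt{-1}$, write the Maurer--Cartan form of $\SU(3)$ as
\[
 \Sigma=\begin{pmatrix}\I\tau_1&z_1&-\bar z_2\\ -\bar z_1&\I\tau_2&z_3\\ z_2&-\bar z_3&\I\tau_3\end{pmatrix},
\]
and define
\[
 \omega_j=\tfrac{\I}{2}z_j\wedge\bar z_j,\qquad \alpha=\tau_1-\tau_2,\qquad \eta=\beta\tau_1-\kappa\tau_2=\tfrac12(\alpha+n\tau_3).
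\]
The form $\eta$ annihilates the Lie algebra of $\U(1)_{k,l}$. From $d\Sigma=-\Sigma\wedge\Sigma$ we read off
\begin{equation}\label{eq:MC}
\begin{gathered}
 dz_1=-\I\alpha\wedge z_1-\bar z_2\wedge\bar z_3,\\
 d\alpha=-4\omega_1+2\omega_2+2\omega_3,\qquad d\eta=-2\omega_1+2\beta\omega_2+2\kappa\omega_3 .
\end{gathered}
\end{equation}

\subsection{Complete \texorpdfstring{$\Spin(7)$}{Spin(7)}-metrics}

Given positive functions $a,b,c,h$ of $t$, let $(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(dt+\I h\eta,\,az_1,\,bz_2,\,cz_3)$. The metric and the Cayley form on $(0,\infty)\times N_{k,l}$ are
\[
 g=\sum_j|\zeta_j|^2,\qquad \Phi=\tfrac12\omega^2-\operatorname{Re}(\zeta_0\wedge\zeta_1\wedge\zeta_2\wedge\zeta_3),\qquad\text{where }\ \omega=\tfrac{\I}{2}\sum_j\zeta_j\wedge\bar\zeta_j .
\]
The function $f$ of \cite{CSF26} is $-2\Delta h/m$, where $\Delta=k^2+kl+l^2$. Since \eqref{eq:instanton} is scale invariant, we may normalise the size of the singular orbit.

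\begin{theorem}[{\cite{Rei11}, \cite[Thm.~1.1 and \S\S2--3]{Chi25}}]\label{thm:metrics}
The metrics $\gamma^m_\theta$ are smooth orbifold metrics on $M$ of the above form. Their coefficients solve
\begin{equation}\label{eq:metric}
\begin{aligned}
 \frac{\dot a}{a}&=\frac{b^2+c^2-a^2}{abc}-\frac{h}{a^2}, &\qquad
 \frac{\dot b}{b}&=\frac{c^2+a^2-b^2}{abc}+\frac{\beta h}{b^2},\\
 \frac{\dot c}{c}&=\frac{a^2+b^2-c^2}{abc}+\frac{\kappa h}{c^2}, &
 \frac{\dot h}{h}&=\frac{h}{a^2}-\frac{\beta h}{b^2}-\frac{\kappa h}{c^2}
\end{aligned}
\end{equation}
on $(0,\infty)$, and $a/t$, $h/t$, $b$, $c$ tend to $1$ as $t\to0$. As $t\to\infty$:
\begin{enumerate}[label=(\roman*)]
 \item in the ALC case, $a/t$, $b/t$, $c/t$ tend to $1$ and $h$ tends to some $\ell>0$;
 \item in the AC case, $a/t$, $b/t$, $c/t$, $h/t$ have positive limits.
\end{enumerate}
\end{theorem}

The functions $a^2,b^2,c^2,h^2$ are squared lengths of Killing fields along a normal geodesic. The element $\diag(-1,-1,1)$ reverses this geodesic and preserves these fields up to sign. The four functions are thus smooth and even in $t$, so $a/t$, $h/t$, $b$, $c$ are smooth functions of $t^2$.

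Our radial variable is
\[
 \rho=\int_0^t h\,dt ,
\]
and a prime always denotes $d/d\rho$. We also set $V=abch$ and $S=a^2+b^2+c^2$. Adding the equations \eqref{eq:metric} gives $V'=S$. Since $\rho\sim t^2/2$ is a smooth function of $t^2$, smoothness in $\rho$ and in $t^2$ are equivalent. For both kinds of metric we have
\begin{gather}
 a^2/2\rho,\ \ h^2/2\rho,\ \ b,\ \ c\quad\text{are smooth on $\{\rho\geq0\}$ and equal to $1$ at $\rho=0$},\label{eq:zero}\\
 a,b,c\asymp t,\qquad h=O(t),\qquad \rho\asymp th\qquad\text{as }t\to\infty.\label{eq:infty}
\end{gather}

\subsection{Principal bundles and connections}\label{sec:bundles}

The singular orbit is $\SU(3)/\U(2)$, with $\U(2)$ acting on the first two coordinates. Identify $\mathfrak{so}(3)=\mathfrak{su}(2)=\im\HH$, with basis $T_1=\mathbf i/2$, $T_2=\mathbf j/2$, $T_3=\mathbf k/2$. We further identify $\langle T_2,T_3\rangle$ with $\C$ by $T_2\mapsto1$, $T_3\mapsto\I$, so that $[T_1,\cdot\,]$ is multiplication by $\I$. The $\mathfrak{su}(2)$-component of $\Sigma$ is then
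\[
 \Theta=\alpha\,T_1+2z_1 .
\]

The bundles $Q$ and $P$ are the pullbacks to $M$ of $\SU(3)\times_\lambda\SO(3)\to\C P^2$, for two homomorphisms $\lambda\colon\U(2)\to\SO(3)$. For $Q$, it is the adjoint action on $\mathfrak{su}(2)$. For $P$, which requires $n\in\Z$, it is $\det^n$ followed by $e^{\I s}\mapsto\exp(sT_1)$. Both restrict to rotation with weight $\widehat m$ on $\U(1)_{k,l}$. Their canonical connections are
\[
 A_Q=\Theta\qquad\text{and}\qquad A_P=-n\tau_3\,T_1=(\alpha-2\eta)\,T_1 .
\]

Parallel transport along the normal geodesics puts a smooth invariant connection in temporal gauge. By Wang's theorem \cite{Wan58}, two invariant connections over $N_{k,l}$ differ by a $\U(1)_{k,l}$-equivariant map from the isotropy representation to $\mathfrak{so}(3)$. The former has weights $0,\widehat m,\widehat l,\widehat k$ and the latter has weights $0,\widehat m$. By Schur's lemma, the connection is
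\begin{equation}\label{eq:ansatz}
 A=(\alpha+x\,\eta)\,T_1+\psi\,z_1,\qquad x(t)\in\R,\quad\psi(t)\in\C .
\end{equation}
The coefficient $\xi$ of \cite{CSF26} is $-3m-2\Delta x/m$, so $A$ is bounded exactly when $x$ and $\psi$ are.

\begin{lemma}\label{lem:extension}
If $A$ extends smoothly to $P$, respectively $Q$, then $\psi\to0$, respectively $\psi\to2$, as $\rho\to0$. Conversely, let $x$ and $\psi$ be real and smooth on $\{\rho\geq0\}$. Then $A$ extends smoothly
\begin{enumerate}
 \item[\textup{(P)}] to $P$, when this bundle exists, if $x(0)=-2$ and $\psi(0)=0$;
 \item[\textup{(Q)}] to $Q$, if $x(0)=0$, $\psi(0)=2$ and $x'(0)=\psi'(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the singular orbit, a smooth connection differs from the canonical one by a bounded form. Since $|z_1|\to\infty$ there, the first claim follows.

For the converse, take a local section $\sigma\colon U\to\SU(3)$ over $U\subset\C P^2$. It trivialises both bundles. It also gives an orbifold chart $U\times\HH$, in which $(p,u)$, with $u=tq$ and $q\in\SU(2)$, corresponds to $(t,[\sigma(p)q])$. In this chart $\tau_3$ is pulled back from $U$, and $\Theta=q^{-1}(dq+Bq)$ for a smooth form $B$ on $U$. With $Du=du+Bu$, the expressions
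\[
 t^2\Theta=\im(\bar u\,Du),\qquad t^2q\Theta q^{-1}=\im(Du\,\bar u),\qquad t^2qT_1q^{-1}=uT_1\bar u
\]
are smooth. In particular, so are $t^2\alpha$, $t^2z_1$ and $t^2\eta$.

In our trivialisation, an adjoint-valued form is conjugated by $\lambda(q)$. For $P$ we have $\lambda(q)=1$, and $A-A_P=(x+2)\eta\,T_1+\psi z_1$ is smooth under (P). For $Q$ we get
\[
 2q(A-A_Q)q^{-1}=(\psi-2)\,q\Theta q^{-1}+\big((x-\psi+2)\,\alpha+nx\,\tau_3\big)\,qT_1q^{-1}.
\]
This is smooth under (Q), because $t^2$ divides $x$ and $\psi-2$, and $t^4$ divides $x-\psi+2$.
\end{proof}

\begin{proposition}\label{prop:ODE}
The connection \eqref{eq:ansatz} is a $\Spin(7)$-instanton if and only if
\begin{equation}\label{eq:ODE}
 \Big(\frac{x}{h^2}\Big)'=G-\frac{|\psi|^2}{a^2h^2},\qquad \psi'=-\Big(\frac{x}{h^2}+\frac{2a^2}{V}\Big)\psi,
\end{equation}
where $G=h^{-2}\,(4a^{-2}-2b^{-2}-2c^{-2})$.
\end{proposition}

\begin{proof}
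By \eqref{eq:MC}, the curvature is
\begin{equation}\label{eq:curvature}
\begin{split}
 F_A={}&\big(\dot x\,dt\wedge\eta+(|\psi|^2-4-2x)\,\omega_1+2(1+\beta x)\,\omega_2+2(1+\kappa x)\,\omega_3\big)\,T_1\\
 &+(\dot\psi\,dt+\I x\psi\,\eta)\wedge z_1-\psi\,\bar z_2\wedge\bar z_3 .
\end{split}
\end{equation}
Equation \eqref{eq:instanton} says that $F_A$ is orthogonal to $\Lambda^2_7$. The space $\Lambda^2_7\otimes\C$ is spanned by $\omega$, by $\zeta_0\wedge\zeta_1-\bar\zeta_2\wedge\bar\zeta_3$ and its cyclic permutations in $1,2,3$, and by their conjugates. The only non-trivial conditions are
\[
 \frac{\dot x}{h}+\frac{|\psi|^2-4-2x}{a^2}+\frac{2(1+\beta x)}{b^2}+\frac{2(1+\kappa x)}{c^2}=0,\qquad
 \frac1{2a}\Big(\dot\psi+\frac{x\psi}{h}\Big)+\frac{\psi}{bc}=0 .
\]
By the equation for $h$ in \eqref{eq:metric}, these are \eqref{eq:ODE}.
\end{proof}

The equation for $\psi$ is linear with a real coefficient. So either $\psi\equiv0$, or $\psi$ never vanishes and has constant phase. On $Q$, Lemma~\ref{lem:extension} forces $\psi>0$. On $P$, the constant gauge transformations $\exp(sT_1)$ rotate the phase. We may therefore assume that $\psi\equiv0$ or $\psi>0$.

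\begin{lemma}\label{lem:irreducible}
Connections \eqref{eq:ansatz} with $\psi>0$ are irreducible and pairwise gauge inequivalent.
\end{lemma}

\begin{proof}
The last term of \eqref{eq:curvature} shows that $T_2$ and $T_3$ are values of $F_A$, so the holonomy group is $\SO(3)$. This group has trivial centre. A gauge transformation between two such connections is therefore unique, and hence $\SU(3)$-equivariant. It preserves the temporal gauge, so it is a constant in the centraliser $\exp(\R T_1)$ of $\lambda(\U(1)_{k,l})$. Such a constant fixes $x$ and $|\psi|$.
\end{proof}

\section{Abelian connections}

By \eqref{eq:infty}, we have $G=O(\rho^{-2})$ at infinity. The solutions of \eqref{eq:ODE} with $\psi\equiv0$ are therefore
\[
 x_\mu=x_0+\mu h^2\quad(\mu\in\R),\qquad\text{where}\quad x_0=-h^2\int_\rho^\infty G\,d\rho .
\]
These are the connections $A^{\ab}_\mu$. Let $\psi_0>0$ solve the second equation of \eqref{eq:ODE} with $x=x_0$, and define
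\[
 K=e^{2L}=\Big(\frac{\psi_0}{ah}\Big)^2 .
\]

\begin{lemma}\label{lem:K}
These functions have the following properties.
\begin{enumerate}[label=(\roman*)]
 \item As $\rho\to\infty$, both $x_0/h^2$ and $L'$ are $O(1/\rho)$.
 \item The functions $(x_0+2)/h^2$ and $L$ are smooth on $\{\rho\geq0\}$.
 \item $L''(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:metric} and the definition of $\psi_0$,
\begin{equation}\label{eq:Lprime}
 L'=-\frac{x_0}{h^2}-\frac SV+\frac{\beta}{b^2}+\frac{\kappa}{c^2}.
\end{equation}
Each term is $O(1/\rho)$ by \eqref{eq:infty}, which proves (i).

The equation for $h$ gives
\[
 \Big(\frac{x_0+2}{h^2}\Big)'=\frac{2(\beta-\kappa)}{h^2}\Big(\frac1{b^2}-\frac1{c^2}\Big),
\]
which is smooth at $0$ by \eqref{eq:zero}. Moreover, $2/h^2$ and $S/V=V'/V$ both differ from $1/\rho$ by smooth functions. The poles in \eqref{eq:Lprime} thus cancel, which proves (ii).

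For (iii), put $s_2=a^2b^2+b^2c^2+c^2a^2$ and $s_4=a^4+b^4+c^4$. Then \eqref{eq:metric} gives $S'=(4s_2-2s_4)/V$, so $(S/V)'=(2s_2-3s_4)/V^2$. Also $G=(6b^2c^2-2s_2)/V^2$. Differentiating \eqref{eq:Lprime}, we obtain
\begin{equation}\label{eq:Lsecond}
 L''=3\,\frac{a^4+(b^2-c^2)^2}{V^2}-\beta\,\frac{(b^2)'}{b^4}-\kappa\,\frac{(c^2)'}{c^4}.
\end{equation}
Let $\delta$ be the value of $(b^2-c^2)/V$ at $\rho=0$, where $a^2/V=1$. By \eqref{eq:metric},
\[
 (b^2)'(0)=2(1-\delta+\beta),\qquad (c^2)'(0)=2(1+\delta+\kappa).
\]
Their difference equals $2\delta$, since $V\sim2\rho$. Hence $\beta-\kappa=3\delta$ and $2(\beta^2+\kappa^2)=1+9\delta^2$. Substituting in \eqref{eq:Lsecond},
\[
 L''(0)=3(1+\delta^2)-2+6\delta^2-(1+9\delta^2)=0.\qedhere
\]
\end{proof}

We scale $\psi_0$ so that $K(0)=1$. By (ii) and Lemma~\ref{lem:extension}, every $A^{\ab}_\mu$ is smooth on $P$, when this bundle exists.

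\section{\texorpdfstring{$\SO(3)$}{SO(3)}-connections -- Local behaviour}

We now measure a non-abelian solution against $(x_0,\psi_0)$.

\begin{proposition}\label{prop:reduction}
The formulae
\begin{equation}\label{eq:dictionary}
 \psi=\psi_0\,e^{w},\qquad x=x_0-h^2w'
\end{equation}
give a bijection between the solutions of \eqref{eq:liouville} and the solutions of \eqref{eq:ODE} with $\psi>0$.
\end{proposition}

\begin{proof}
Put $w=\log(\psi/\psi_0)$. The second equation of \eqref{eq:ODE} reads $w'=-(x-x_0)/h^2$. The first then reads $w''=\psi^2/(ah)^2=Ke^{2w}$.
\end{proof}

Solutions of \eqref{eq:liouville} are strictly convex. The next lemma is the only a priori estimate that we need.

\begin{lemma}\label{lem:KO}
There is a constant $C_0$, depending only on $K$, with the following property. Let $w$ solve $w''=Ke^{2w}$ either on $(0,N]$ with $w'(N)\leq0$, or on $(0,\infty)$, in which case we put $N=\infty$. Then $\mu\coloneqq-w'(N)$ lies in $[0,\infty)$, and
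\begin{equation}\label{eq:KO}
 w''\leq\frac{C_0}{\rho^2},\qquad 0\leq-\mu-w'\leq\frac{C_0}{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:K} gives $|L'|\leq C/(1+\rho)$. So $K$ is bounded below by a multiple of a power of $1+\rho$. Also, $K_r\coloneqq\min_{[r/2,\,3r/2]}K$ satisfies $K(r)\leq C_1K_r$ with $C_1$ independent of $r$.

Fix $r$ in the domain of $w$. Let $J=[r/2,r]$ if $w'(r)\leq0$, and $J=[r,3r/2]$ otherwise. The second case occurs only if $N=\infty$, so $w$ is defined on $J$. By convexity, $w$ increases as we move away from $r$ in $J$. Multiplying $w''\geq K_re^{2w}$ by $w'$ and integrating from $r$, we get $(w')^2\geq K_r(e^{2w}-e^{2w(r)})$ on $J$. Hence
\[
 \frac r2=|J|\leq\int_{w(r)}^\infty\frac{ds}{\sqrt{K_r(e^{2s}-e^{2w(r)})}}=\frac{\pi}{2\sqrt{K_r}\,e^{w(r)}} .
\]
This gives the first inequality, with $C_0=\pi^2C_1$. Integrating it from $\rho$ to $N$ shows that $\mu$ is finite and gives the second. Finally, if $N=\infty$ and $\mu<0$, then $Ke^{2w}$ would grow exponentially, against the first inequality.
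\end{proof}

A solution on $(0,\infty)$ is therefore decreasing, and $\nu=w(0^+)$ exists in $(-\infty,\infty]$. We call $(\nu,\mu)$ the \emph{data} of $w$.

\begin{proposition}\label{prop:origin}
Let $w$ solve \eqref{eq:liouville}, and define $(x,\psi)$ by \eqref{eq:dictionary}. Then $x$ and $\psi$ are smooth on $\{\rho\geq0\}$. If $\nu<\infty$, they satisfy \textup{(P)}. If $\nu=\infty$, they satisfy \textup{(Q)}, and $w+\log\rho\to0$ as $\rho\to0$.
\end{proposition}

\begin{proof}
If $\nu<\infty$, then $w''$ is bounded near $0$. So $w'$ has a limit there, and the equation shows that $w$ is smooth up to $0$. The claim follows from Lemma~\ref{lem:K}(ii), since $\psi_0=ah\,e^L$.

Let $\nu=\infty$, and put $v=w+L$, so that $v''=e^{2v}+L''$. The energy $H=(v')^2-e^{2v}$ satisfies $H'=2L''v'$. Near $0$, we have $v'=O(1/\rho)$ by \eqref{eq:KO}, and $L''/\rho$ is smooth by Lemma~\ref{lem:K}(iii). Hence $H'$ is bounded and $H$ extends continuously to $0$.

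The function $y=e^{-v}$ is positive, tends to $0$ at $0$, and satisfies $(y')^2=1+Hy^2$. On an interval $(0,\varepsilon]$ where $|Hy^2|\leq\frac12$, we therefore have
\[
 y'=\sqrt{1+Hy^2},\qquad H'=-2\,\frac{L''}{\rho}\cdot\frac{\rho}{y}\cdot y' .
\]
Suppose that $H\in C^j[0,\varepsilon]$. The first equation gives $y\in C^{j+1}[0,\varepsilon]$, so $y/\rho=\int_0^1y'(s\rho)\,ds$ is positive and $C^j$. The second then gives $H\in C^{j+1}[0,\varepsilon]$. By induction, $y$ is smooth, with $y(0)=0$ and $y'(0)=1$. In particular, $w+\log\rho\to0$.

It follows that $\psi=ah/y$ and $x=x_0+h^2L'+h^2y'/y$ are smooth, with $\psi(0)=2$ and $x(0)=0$. Multiply the first equation of \eqref{eq:ODE} by $h^2$, and evaluate both equations at $\rho=0$. This gives $0=-2\psi'(0)-4$ and $\psi'(0)=-x'(0)-4$. So $x'(0)=\psi'(0)=-2$, and (Q) holds.
\end{proof}

\section{\texorpdfstring{$\SO(3)$}{SO(3)}-connections -- Long time existence}

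It remains to see which data occur, and how often.

\begin{lemma}\label{lem:comparison}
Let $w_1,w_2$ solve \eqref{eq:liouville}, with data satisfying $\nu_1\leq\nu_2$ and $\mu_1\geq\mu_2$. Then $w_1\leq w_2$.
\end{lemma}

\begin{proof}
The difference $d=w_1-w_2$ satisfies $d(0^+)\leq0$; when $\nu_1=\nu_2=\infty$, this follows from Proposition~\ref{prop:origin}. If $d$ is positive somewhere, there is thus a point $r$ with $d(r)>0$ and $d'(r)>0$. Since $d''>0$ wherever $d>0$, we get $d'\geq d'(r)$ on $[r,\infty)$. But $d'\to\mu_2-\mu_1\leq0$.
\end{proof}

\begin{proposition}\label{prop:classification}
For each $(\nu,\mu)\in(-\infty,\infty]\times[0,\infty)$, Equation \eqref{eq:liouville} has exactly one solution $w_{\nu,\mu}$ with data $(\nu,\mu)$. It depends continuously on $(\nu,\mu)$ in $C^\infty_{\mathrm{loc}}(0,\infty)$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:comparison}. For existence, first let $\nu<\infty$, and consider the truncated problem
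\[
 w''=Ke^{2\min(w,\nu)},\qquad w(0)=\nu,\quad w'(0)=p .
\]
Its solution exists on $[0,\infty)$, depends continuously on $p$, and satisfies
\begin{equation}\label{eq:shooting}
 p\leq w'(\rho)\leq p+e^{2\nu}\int_0^\rho K .
\end{equation}
For each integer $N\geq1$, the intermediate value theorem gives $p=p_N$ with $w'(N)=-\mu$. By convexity, this solution decreases on $[0,N]$. The truncation is therefore inactive there, and \eqref{eq:KO} holds on $(0,N]$. Evaluating \eqref{eq:KO} and \eqref{eq:shooting} at $\rho=1$ shows that $(p_N)$ is bounded. Let $p$ be a limit point. The corresponding solution satisfies $w\leq\nu$ and \eqref{eq:KO} on all of $(0,\infty)$. It thus solves \eqref{eq:liouville} with data $(\nu,\mu)$.

Now let $w_j$ be solutions whose data $(\nu_j,\mu_j)$ converge to $(\nu,\mu)$, where $\nu=\infty$ is allowed. Put $\bar\mu=\sup\mu_j$. For each real $\underline\nu<\nu$, Lemma~\ref{lem:comparison} gives
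\[
 w_{\underline\nu,\bar\mu}\leq w_j\leq\nu_j\qquad\text{for large }j .
\]
On compact subsets of $(0,\infty)$, the estimates \eqref{eq:KO} bound $w_j$ from above, and they bound $w_j'$ and $w_j''$. So every subsequence has a further subsequence converging in $C^\infty_{\mathrm{loc}}(0,\infty)$ to a solution $w$. The displayed inequalities give $w(0^+)=\nu$, and \eqref{eq:KO} gives $w'(\infty)=-\mu$. Taking $(\nu_j,\mu_j)=(j,\mu)$ proves existence for $\nu=\infty$. Uniqueness of the limit then proves continuity.
\end{proof}

\begin{remark}
On a fixed bundle, continuity also holds across the singular orbit. For $\nu<\infty$, this is continuous dependence for an ODE that is regular at $\rho=0$. For $\nu=\infty$ and $\mu\leq\bar\mu$, the energy $H$ is uniformly bounded on $(0,1]$, and $w\geq w_{\infty,\bar\mu}$. So $\varepsilon$ and the $C^j$-bounds in the proof of Proposition~\ref{prop:origin} are uniform.
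\end{remark}

Let $A_{\nu,\mu}$ be the connection defined by $w_{\nu,\mu}$ through \eqref{eq:dictionary}. By Propositions~\ref{prop:ODE}, \ref{prop:reduction} and \ref{prop:classification}, these are all the instantons on $(0,\infty)\times N_{k,l}$ with $\psi>0$. By Proposition~\ref{prop:origin} and Lemma~\ref{lem:extension}, $A_{\nu,\mu}$ extends to $Q$ exactly when $\nu=\infty$. If $P$ exists, it extends to $P$ exactly when $\nu<\infty$. Together with Lemma~\ref{lem:irreducible}, this proves parts (i) and (ii) of Theorem~\ref{thm:main}.

We turn to the non-compact end. Since $x-\mu h^2=x_0-h^2(w'+\mu)$ and $\psi^2=(ah)^2w''$, Lemma~\ref{lem:K}(i), \eqref{eq:KO} and \eqref{eq:infty} give
\begin{equation}\label{eq:end}
 x=\mu h^2+O(h/t),\qquad \psi=O(1)\qquad\text{as }t\to\infty .
\end{equation}
The same estimates hold for $A^{\ab}_\mu$.

\subsection{The ALC case}

Here $h\to\ell$. By \eqref{eq:end}, all our instantons are bounded, and both $x$ and $x_\mu$ tend to $\mu\ell^2$. To find the rate of convergence, we need the asymptotics of $K$. Below, $C$ stands for various positive constants.

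\begin{lemma}\label{lem:ALC}
As $t\to\infty$, the difference $\rho-\ell t$ converges, $\psi_0\sim Ct^{-2}$ and $K\sim Ct^{-6}$.
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, the function $\phi=\log(a/b)$ satisfies $\dot\phi=-(4/c)\sinh\phi+O(t^{-2})$. For large $t$, this gives $\frac{d}{dt}(t^2|\phi|)\leq C$ wherever $\phi\neq0$. Hence $a/b=1+O(t^{-1})$, and likewise $a/c=1+O(t^{-1})$.

It follows that $\dot a=1+O(t^{-1})$, and that $\dot h$ and $G$ are $O(t^{-3})$. So $a=t+O(\log t)$, while $h-\ell$ and $x_0$ are $O(t^{-2})$. Thus $\rho-\ell t$ converges, and
\[
 \frac{d}{dt}\log\psi_0=-\frac{x_0}{h}-\frac{2a}{bc}=-\frac2t+O\Big(\frac{\log t}{t^2}\Big).
\]
The error is integrable, which gives the other two claims.
\end{proof}

By \eqref{eq:KO}, the function $w+\mu\rho$ is decreasing, so $w''=O(\rho^{-6}e^{-2\mu\rho})$. Integrating twice shows that $w+\mu\rho$ has a finite limit. Therefore
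\[
 \psi\sim C\,t^{-2}e^{-\mu\ell t},\qquad
 x-x_\mu=h^2\int_\rho^\infty Ke^{2w}\,d\rho\sim
 \begin{cases}C\,t^{-6}e^{-2\mu\ell t}&\text{if }\mu>0,\\ C\,t^{-5}&\text{if }\mu=0.\end{cases}
\]
In particular, $A_{\nu,\mu}$ and $A^{\ab}_\mu$ have the same limit $(x,\psi)=(\mu\ell^2,0)$. Their difference is $(x-x_\mu)\,\eta\,T_1+\psi z_1$, where $|\eta|=1/h$ and $|z_1|=\sqrt2/a$. This proves \eqref{eq:rate}.

\subsection{The AC case}

Here $h\asymp t$, so \eqref{eq:end} shows that $A_{\nu,\mu}$ and $A^{\ab}_\mu$ are bounded if and only if $\mu=0$. This gives parts (iii) and (iv), and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Bubbling phenomena}

\begin{proof}[Proof of Theorem~\ref{thm:bubbling}]
Convergence away from the singular orbit is part of Proposition~\ref{prop:classification}. For the bubble, put $\epsilon=e^{-\nu}$ and $\widetilde w(r)=w_{\nu,\mu}(\epsilon r)-\nu$. Then $\widetilde w(0)=0$, $\widetilde w\leq0$, and
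\[
 \widetilde w_{rr}=K(\epsilon r)\,e^{2\widetilde w},\qquad 0\leq-\epsilon\mu-\widetilde w_r\leq C_0/r .
\]
So $\widetilde w_r(1)$ is bounded, and $\widetilde w_{rr}$ is locally bounded, uniformly as $\epsilon\to0$. The family is therefore precompact in $C^\infty_{\mathrm{loc}}[0,\infty)$. Any limit solves $\widetilde w_{rr}=e^{2\widetilde w}$ with data $(0,0)$. For finite data, the proof of Lemma~\ref{lem:comparison} uses only that $K>0$. Hence the limit is $-\log(1+r)$.

By \eqref{eq:dictionary}, \eqref{eq:zero} and Lemma~\ref{lem:K}(ii), both $x+2$ and $\psi$, evaluated at $\rho=\epsilon r$, converge to $2r/(1+r)$. On a normal fibre we have $\tau_3=0$, so $A=\frac12(x+2)\,\alpha\,T_1+\psi z_1$ and $\Theta=\im(\bar u\,du)/|u|^2$. After the dilation, $t=\sqrt{2\epsilon}\,|u|$ and $r\to|u|^2$. The pullbacks thus converge to
\[
 \frac{|u|^2}{1+|u|^2}\,\Theta=\frac{\im(\bar u\,du)}{1+|u|^2}.\qedhere
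\]
\end{proof}

\begin{thebibliography}{CSF26}

\bibitem[BO19]{BO19} G.~Ball and G.~Oliveira, \emph{Gauge theory on Aloff--Wallach spaces}, Geom. Topol. \textbf{23} (2019), 685--743.

\bibitem[BS89]{BS89} R.~L.~Bryant and S.~M.~Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem[Chi25]{Chi25} H.~Chi, \emph{Cohomogeneity one $\mathrm{Spin}(7)$ metrics with generic Aloff--Wallach spaces as principal orbits}, arXiv:2512.21267.

\bibitem[Cla14]{Cla14} A.~Clarke, \emph{Instantons on the exceptional holonomy manifolds of Bryant and Salamon}, J. Geom. Phys. \textbf{82} (2014), 84--97.

\bibitem[CN91]{CN91} K.-S.~Cheng and W.-M.~Ni, \emph{On the structure of the conformal Gaussian curvature equation on $\mathbb{R}^2$}, Duke Math. J. \textbf{62} (1991), 721--737.

\bibitem[CSF26]{CSF26} H.~Chi and E.~Sol\'e-Farr\'e, \emph{Gauge theory on cohomogeneity one $\mathrm{Spin}(7)$-manifolds from Aloff--Wallach spaces}, arXiv:2610.27686.

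\bibitem[DS11]{DS11} S.~Donaldson and E.~Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. \textbf{16} (2011), 1--41.

\bibitem[DT98]{DT98} S.~K.~Donaldson and R.~P.~Thomas, \emph{Gauge theory in higher dimensions}, in: The Geometric Universe, Oxford Univ. Press, 1998, 31--47.

\bibitem[Kel57]{Kel57} J.~B.~Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem[LO18]{LO18} J.~D.~Lotay and G.~Oliveira, \emph{$\mathrm{SU}(2)^2$-invariant $G_2$-instantons}, Math. Ann. \textbf{371} (2018), 961--1011.

\bibitem[NO17]{NO17} \'A.~Nagy and G.~Oliveira, \emph{From vortices to instantons on the Euclidean Schwarzschild manifold}, arXiv:1710.11535.

\bibitem[Oli14]{Oli14} G.~Oliveira, \emph{Monopoles on the Bryant--Salamon $G_2$-manifolds}, J. Geom. Phys. \textbf{86} (2014), 599--632.

\bibitem[Oss57]{Oss57} R.~Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

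\bibitem[Rei11]{Rei11} F.~Reidegeld, \emph{Exceptional holonomy and Einstein metrics constructed from Aloff--Wallach spaces}, Proc. Lond. Math. Soc. \textbf{102} (2011), 1127--1160.

\bibitem[ST24]{ST24} J.~Stein and M.~Turner, \emph{$G_2$-instantons on the ALC members of the $\mathbb{B}_7$ family}, arXiv:2409.03886.

\bibitem[Wan58]{Wan58} H.-C.~Wang, \emph{On invariant connections over a principal fibre bundle}, Nagoya Math. J. \textbf{13} (1958), 1--19.

\bibitem[Wit77]{Wit77} E.~Witten, \emph{Some exact multipseudoparticle solutions of classical Yang--Mills theory}, Phys. Rev. Lett. \textbf{38} (1977), 121--124.

\end{thebibliography}

\end{document}
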